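\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathtools,mathrsfs}
\usepackage[hmargin=2.7cm,vmargin=2.6cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\K{\mathbb{K}}
\def\T{\mathbb{T}}
\def\KK{\mathcal{K}}
\def\DD{\mathcal{D}}
\def\RR{\mathcal{R}}
\def\eps{\varepsilon}
\def\gm{\mu_{\beta,0}}
\newcommand{\wick}[1]{{:}#1{:}}

\begin{document}

\title[Unconditional uniqueness of KMS states]{Unconditional uniqueness of KMS states for nonlinear Hamiltonian PDE\MakeLowercase{s} and its sharp range}
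\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ammari and Sohinger proved that the Gibbs measure of a nonlinear Hamiltonian PDE is its only classical Kubo-Martin-Schwinger (KMS) state having a Sobolev density with respect to the free Gaussian measure. We remove every assumption on the state. If the nonlinearity is a polynomial or a continuous vector field on $H^{-s}$ with $s\leq 1$, then the Gibbs measure is the only KMS state among all Borel probability measures. This covers the Wick-ordered Schr\"odinger, Hartree and wave equations, and for polynomial vector fields the bound $s\leq1$ is optimal. For the defocusing Schr\"odinger and wave equations of odd degree $p$ on $\T^d$, $d=1,2$, with the nonlinearity defined as the limit in $H^{-s}$ of its Fourier truncations, we find the exact range: the KMS state is unique if $s\leq 2-\frac d2+\frac dp$, and otherwise there is a continuum of mutually singular KMS states. The main tool is a dimension-free estimate for Gaussian measures weighted by the exponential of a polynomial.
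\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The classical \emph{Kubo-Martin-Schwinger (KMS) condition} of Gallavotti and Verboven \cite{GV} selects, among the stationary states of a Hamiltonian system, those which are in thermal equilibrium. It refers only to the vector field and to the Poisson bracket. For a Hamiltonian PDE the expected equilibrium is the \emph{Gibbs measure}, which is built from a Gaussian measure by the methods of constructive field theory \cite{Simon,LRS,Bou96,Bou97,OT}. It is natural to ask whether there is any other.

\medskip
Ammari and Sohinger \cite[Theorem 4.14]{AS} proved that there is no other KMS state which is absolutely continuous with respect to the Gaussian measure and has its density in the Gross-Sobolev space $\mathbb D^{1,2}$. Ammari, Rout and Sohinger \cite{ARS} obtained a local version for focusing equations, also under a priori assumptions on the state. Forlano, Killip and Visan \cite{FKV} studied a stronger condition for mKdV, in which boundary values are prescribed. Assumptions on the density are hard to verify for a state which arises as a limit. For instance, Ammari, Farhat, Petrat and Rout \cite{AFPR} recently showed that the Wigner measures of one-dimensional Bose gases at equilibrium are KMS states, and they left open whether this property identifies the Gibbs measure.

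The KMS condition prescribes the logarithmic derivative of the measure, so the theory of such equations \cite{Bog} is also relevant. There, absolute continuity is known when the Cameron-Martin norm of the drift is square integrable \cite{BR}, or integrable \cite{BSS}, with respect to the unknown measure. Uniqueness is known for certain local one-dimensional interactions without renormalization \cite{BDV}. For the renormalized exponential interaction it is known among measures which admit a suitable coupling with the free field \cite{DGT}. In the present article we assume no density, no integrability of a norm and no coupling.

\medskip
We first describe the setting informally. Consider the energy and the vector field
\[
h(u)=\tfrac12\langle u,Au\rangle+h^I(u)\,,\qquad X(u)=-i\big(Au+b(u)\big)\,,\qquad b=\nabla h^I\,,
\]
on the Sobolev space $H^{-s}$ associated with a positive operator $A$. Let $\gm$ be the Gaussian measure with covariance $(\beta A)^{-1}$, and let $\mu_\beta=z_\beta^{-1}e^{-\beta h^I}\gm$ be the Gibbs measure. A probability measure $\mu$ is a KMS state if
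\[
\int\{F,G\}\,d\mu=\beta\int\langle\nabla F,X\rangle\,G\,d\mu
\]
for all smooth cylindrical functions $F,G$. To allow for singular measures $\mu$, one has to define $b$ at every point, and not only $\gm$-almost everywhere. An arbitrary representative will not do, even when $h^I=0$ (Remark \ref{rem.rep}). In the examples there is a natural one, namely the limit in $H^{-s}$ of the truncated nonlinearities where this limit exists, and zero elsewhere. It is a polynomial vector field in the sense of Definition \ref{def.poly}.

\bigskip
Our general result (Theorem \ref{thm.main}) has two parts.
\begin{itemize}
\item For every $s$ and every representative $b$, an absolutely continuous KMS state is equal to $\mu_\beta$. No regularity of its density is needed.
\item If $s\leq1$ and $b:H^{-s}\to H^{-s}$ is polynomial or continuous, then \emph{every} KMS state is equal to $\mu_\beta$.
\end{itemize}
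The second part applies to all the defocusing Schr\"odinger, Hartree and wave equations of \cite[Section 5]{AS}, for all admissible $s\leq1$. It also answers the question of \cite{AFPR}, see Corollary \ref{cor.bose}.

The framework of \cite{AS} allows arbitrarily large $s$, and one might hope that uniqueness always holds. This is false. For the defocusing NLS or wave equation with nonlinearity $|u|^{p-1}u$ on $\T^d$, where $p\geq 3$ is odd, $d=1,2$, and the nonlinearity is Wick-ordered when $d=2$, we prove at every temperature that
\begin{equation}\label{eq.sstar}
\mu_\beta\text{ is the only KMS state on }H^{-s}\quad\Longleftrightarrow\quad s\leq s_*:=2-\frac d2+\frac dp\,;
\end{equation}
see Theorem \ref{thm.nls} and Corollary \ref{cor.wave}. For the cubic NLS on $\T^2$ the threshold is $5/3$. Since $s_*=1+2/p$ when $d=2$, the bound $s\leq1$ for general polynomial vector fields cannot be improved. We do not determine the corresponding threshold for the Hartree equation, and we do not treat Gibbs measures which are singular with respect to $\gm$, such as $\Phi^4_3$.

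\medskip
The main step is Proposition \ref{prop.fd}. It states that if $q$ is a polynomial on $\R^n$ and $\gamma_n$ is the standard Gaussian measure, then the normalized measure $e^{-q}\gamma_n$ is absolutely continuous with respect to $\gamma_n$ on the set $\{|\nabla q|<R\}$, with a modulus depending only on $R$ and the degree. We prove it with the localization lemma of Lov\'asz and Simonovits \cite{LS}; see \cite{CW,Bob} for earlier uses of that lemma with polynomials and with Gaussian measures. In the range $1<s\leq s_*$ we show that a KMS state can be coupled with the free field, and we then improve the regularity of $b$ through the decomposition of Da Prato and Debussche \cite{DD}. For $s>s_*$, the additional states describe thermal fluctuations around rough solutions of $-\Delta v+v+v^p=0$. We obtain these solutions by adapting a known convex integration scheme \cite{Christ,Pathak,GMPR,Peng}.

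\bigskip
\emph{Overview of the article:} Section \ref{sec.kms} rewrites the KMS condition in terms of conditional measures. Section \ref{sec.equiv} contains the finite dimensional estimate and the general uniqueness theorem. Section \ref{sec.pde} treats the Schr\"odinger, Hartree and wave equations. Standard estimates on Wick powers and products are recalled in Appendix \ref{app.wick}, and the rough stationary solutions are constructed in Appendix \ref{app.ci}.

\section{KMS states and their conditional measures}\label{sec.kms}

\subsection{General framework}
Let $H$ be a real Hilbert space with an orthonormal basis $(e_j)_{j\in\N}$, and let $Ae_j=\lambda_je_j$ with $\lambda_j>0$. We fix $\beta>0$ and $s\geq0$ such that
\[
\sum_{j}\lambda_j^{-1-s}<\infty\,.
\]
For $r\in\R$, the space $H^r$ consists of the formal series $u=\sum_j\langle u,e_j\rangle e_j$ for which $\|u\|_{H^r}^2=\sum_j\lambda_j^r\langle u,e_j\rangle^2$ is finite. We write $E_n={\rm span}\{e_1,\dots,e_n\}$ and $E=\bigcup_nE_n$. The coordinate projection onto $E_n$ is denoted by $\Pi_n$, and the derivative in the direction $e_j$ by $\partial_j$. The classes $\mathscr C^\infty_{c,cyl}$ and $\mathscr C^\infty_{b,cyl}$ consist of the functions $\psi\circ\Pi_n$, where $\psi$ is smooth on $E_n$ and is compactly supported, respectively bounded together with all its derivatives.

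\medskip
\emph{Gaussian measure:} We denote by $\gm$ the probability measure on $H^{-s}$ under which the variables $\xi_j=\sqrt{\beta\lambda_j}\,\langle u,e_j\rangle$ are independent standard Gaussians. Its Cameron-Martin space is $H^1$. In the coordinates $\xi_j$, its image under $\Pi_n$ is the standard Gaussian measure $\gamma_n$.

\medskip
\emph{Poisson structure:} When $H$ is a complex Hilbert space, we use the real part of its inner product and a basis with $e_{2j}=ie_{2j-1}$. We put $J=-i$ and $\{F,G\}=\langle\nabla F,J\nabla G\rangle$. A \emph{nonlinearity} is a Borel map $b:H^{-s}\to H^{-s'}$, for some $s'\geq s$. The associated vector field is $X(u)=J(Au+b(u))$, and we set
\[
B_j(u)=\beta\,\langle Au+b(u),e_j\rangle\,.
\]

\subsection{KMS states and integration by parts}

\begin{defn}\label{def.kms}
A Borel probability measure $\mu$ on $H^{-s}$ is a \emph{$(\beta,X)$-KMS state} if $\langle e_j,X\rangle\in L^1(\mu)$ for all $j$ and
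\begin{equation}\label{eq.kms}
\int\{F,G\}\,d\mu=\beta\int\langle\nabla F,X\rangle\,G\,d\mu\qquad\text{for all }F,G\in\mathscr C^\infty_{c,cyl}\,.
\end{equation}
We denote by $\KK(b)$ the set of Borel probability measures $\mu$ on $H^{-s}$ such that, for all $j$, we have $B_j\in L^1(\mu)$ and
\begin{equation}\label{eq.ibp}
\int\partial_jG\,d\mu=\int B_j\,G\,d\mu\qquad\text{for all }G\in\mathscr C^\infty_{b,cyl}\,.
\end{equation}
\end{defn}

The first notion is that of \cite[Definition 2.3]{AS}, except that we ask for integrability only along the basis vectors. This can only enlarge the set of KMS states. The second notion does not require a complex structure, which will be useful for wave equations. The next two lemmas are standard in substance; see \cite{Bog} for the second one.

\begin{lemma}\label{lem.ibp}
If $H$ is complex, then $\KK(b)$ is the set of $(\beta,X)$-KMS states.
\end{lemma}

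\begin{proof}
The two integrability requirements are the same. Assume \eqref{eq.kms}. Let $n\geq j$ be even and let $G=\psi\circ\Pi_n$ with $\psi$ compactly supported. Choose $F\in\mathscr C^\infty_{c,cyl}$ equal to $\langle Je_j,\cdot\rangle$ near the support of $G$. Since $J$ is an isometry, \eqref{eq.kms} becomes \eqref{eq.ibp}. A cutoff and dominated convergence extend this to $G\in\mathscr C^\infty_{b,cyl}$.

Conversely, the cylindrical vector field $Y=-J\nabla F$ is divergence free, and $\{F,G\}=\langle Y,\nabla G\rangle$. Applying \eqref{eq.ibp} to $G\langle Y,e_j\rangle$ and summing over $j$ gives \eqref{eq.kms}.
\end{proof}

Given a finite set $S\subset\N$, write $u=x+w$, where $x\in E_S={\rm span}\{e_j:j\in S\}$ and $w$ collects the other coordinates. Every Borel probability measure disintegrates as $\mu(du)=\mu^w(dx)\,\bar\mu(dw)$.

\begin{lemma}\label{lem.cond}
Let $\mu\in\KK(b)$ and let $S$ be finite. For $\bar\mu$-almost every $w$, the measure $\mu^w$ has a Lebesgue density $\rho_w\in W^{1,1}(E_S)$, and
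\begin{equation}\label{eq.cond}
\partial_j\rho_w=-B_j(\cdot+w)\,\rho_w\,,\qquad j\in S\,.
\end{equation}
Conversely, if $B_j\in L^1(\mu)$ for all $j$ and this property holds for every singleton $S$, then $\mu\in\KK(b)$.
\end{lemma}

\begin{proof}
In \eqref{eq.ibp} take $G(u)=\psi(x)g(w)$, where $g\in\mathscr C^\infty_{b,cyl}$ is arbitrary and $\psi$ runs over a countable $\mathscr C^1$-dense subset of $\mathscr C_c^\infty(E_S)$. For almost every $w$ we find that $B_j(\cdot+w)\in L^1(\mu^w)$ and that $\partial_j\mu^w=-B_j(\cdot+w)\mu^w$ in the sense of distributions. A finite measure whose partial derivatives are finite measures is a function of bounded variation. So $\mu^w$ has a density, and \eqref{eq.cond} follows. For the converse, integrate by parts on each line.
\end{proof}

\subsection{Polynomial vector fields}
Renormalized nonlinearities are discontinuous on $H^{-s}$, but they keep their algebraic structure in finitely many directions.

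\begin{defn}\label{def.poly}
A nonlinearity $b$ is \emph{polynomial} if there is $p\geq1$ such that, for all $u\in H^{-s}$ and $n\in\N$, the map $x\mapsto\Pi_nb(u+x)$ agrees Lebesgue-almost everywhere on $E_n$ with a polynomial of degree at most $p$.
\end{defn}

\begin{lemma}\label{lem.lim}
Let $b_N:H^{-s}\to H^{-s}$ be continuous maps whose restrictions to all the subspaces $u+E_n$ are polynomials of degree at most $p$. Let $\DD_0$ be the set of $u$ for which $b_N(u)$ converges in $H^{-s}$, and put
\begin{equation}\label{eq.b}
b(u)=\begin{cases}\lim_Nb_N(u)&\text{if }u\in\DD_0\,,\\ 0&\text{otherwise.}\end{cases}
\end{equation}
Then $b$ is polynomial. Moreover, $\DD=\{u:u+E\subset\DD_0\}$ is a Borel set, and $\mu(\DD_0\setminus\DD)=0$ for every $\mu\in\KK(b)$.
\end{lemma}

\begin{proof}
The set $\DD_0$ and the map $b$ are Borel. Fix $u$ and $n$, and let $Z=\{x\in E_n:u+x\in\DD_0\}$. Suppose that no nonzero real polynomial of degree at most $p$ vanishes on $Z$. Then the coefficients of a polynomial of degree at most $p$ are fixed linear combinations of its values at finitely many points of $Z$. Hence the coefficients of $b_N(u+\cdot)$ converge, $Z=E_n$, and the limit is a polynomial. In the opposite case $Z$ is Lebesgue-null, and $b(u+\cdot)=0$ almost everywhere. Thus $b$ is polynomial.

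The same dichotomy shows that the condition $Z=E_n$ can be tested at rational points, so that $\DD_n=\{u:u+E_n\subset\DD_0\}$ is Borel. It also shows that $\DD_0\setminus\DD_n$ meets each $u+E_n$ in a Lebesgue-null set. By Lemma \ref{lem.cond}, $\mu(\DD_0\setminus\DD_n)=0$. Finally, $\DD=\bigcap_n\DD_n$.
\end{proof}

\section{The unconditional Gibbs-KMS equivalence}\label{sec.equiv}
We begin with an estimate in finite dimensions. Applied to the conditional measures, it yields the absolute continuity of KMS states, from which uniqueness follows.

\subsection{A finite dimensional estimate}
In this subsection we fix $p\geq1$, $R\geq1$ and $\delta\in(0,1)$. We use Chebyshev's extrapolation inequality in the following form. If a polynomial of degree at most $p$ is bounded in modulus by $R$ on an interval of length $l$, then at distance at most $\kappa l$ from this interval it is bounded by
\[
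M(\kappa):=R\,(4\kappa+2)^p\,.
\]

\begin{lemma}\label{lem.1d}
Let $m=e^{-V(t)}dt$ be a compactly supported probability measure on $\R$, where $V:\R\to(-\infty,\infty]$ is lower semicontinuous and $V(t)-t^2/2$ is convex. Let $q$ be a polynomial of degree at most $p+1$ with $\int e^{-q}dm=1$. Then every Borel function $\zeta$ with $0\leq\zeta\leq 1_{\{|q'|<R\}}$ satisfies
\[
\int\zeta\,e^{-q}\,dm\leq\frac\delta2+C_1\Big(\int\zeta\,dm\Big)^{1/2},
\]
where $C_1$ depends only on $p,R,\delta$.
\end{lemma}

\begin{proof}
After a translation, $V$ attains its minimum at $0$. Then $V(t)\geq V(0)+t^2/2$, so the compact interval $I_0=\{V\leq V(0)+1\}$ lies in $[-2,2]$. By convexity, $\{V\leq V(0)+k\}\subset kI_0$ for $k\geq1$. Therefore
\begin{equation}\label{eq.bulk}
1\leq\int e^{t^2/4}\,dm\leq e^{-V(0)}\int e^{-(V-V(0))/2}\,dt\leq e^{-V(0)}|I_0|\sum_{k\geq1}ke^{-(k-1)/2}\leq C_0\,m(I_0)\leq C_0\,,
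\end{equation}
with an absolute constant $C_0$. Put
\[
\rho=e^{-V-q}\,,\qquad\kappa=\frac{4pe^2}{\delta}\,,\qquad M=M(\kappa)\,,\qquad\eta=\frac1{4\kappa M^2}\,.
\]
The set $\{|q'|<R\}$ is either $\R$ or a union of at most $2p$ bounded open intervals. For a bounded component $I$, let $l=|I|$ and $D={\rm diam}(I\cup I_0)$. We call $I$ \emph{short} if $l<\eta D$. All other components are called \emph{long}.

\medskip
\emph{Short components:} Let $t\in I$ with $\rho(t)>0$. There is a point $y\in\overline I\cup I_0$ with $|t-y|\geq D/2$, and $y\in I_0$ because $D/2>l$. For $0\leq r\leq\kappa l$, let $t'$ be the point at distance $r$ from $t$ in the direction of $y$. Then $t'=(1-\theta)t+\theta y$ with $\theta=r/|t-y|\leq2\kappa\eta\leq1/2$. Since $V(y)\leq V(t)+1$, the convexity of $V-t^2/2$ gives
\[
V(t')\leq V(t)+1-\tfrac12\theta(1-\theta)|t-y|^2\leq V(t)+1-\frac{rl}{8\eta}\,.
\]
On the other hand, $q(t')\leq q(t)+Mr$, and
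\[
r\Big(M-\frac l{8\eta}\Big)\leq\kappa l\Big(M-\frac l{8\eta}\Big)_+\leq2\kappa\eta M^2\leq1\,.
\]
Hence $\rho\geq e^{-2}\rho(t)$ on an interval of length $\kappa l$. As $\int\rho\,dt=1$, we get $\rho(t)\leq e^2/(\kappa l)$, and so $\int_I\rho\,dt\leq e^2/\kappa$. The short components together contribute at most $2pe^2/\kappa=\delta/2$.

\medskip
\emph{Long components:} Here $|q'|\leq M':=M(1/\eta)$ on the convex hull of $I\cup I_0$. For $t\in I$, it follows from \eqref{eq.bulk} that
\[
1\geq\int_{I_0}e^{-q}\,dm\geq C_0^{-1}e^{-q(t)-M'(|t|+2)}\,.
\]
Thus $e^{-q(t)}\leq C_0e^{M'(|t|+2)}$ on all long components. By \eqref{eq.bulk}, the $L^2(m)$ norm of the right-hand side is bounded in terms of $M'$. The Cauchy-Schwarz inequality completes the proof.
\end{proof}

The localization lemma \cite{LS} states the following. If $g_1,g_2$ are lower semicontinuous integrable functions on $\R^n$ with positive integrals, then there are $x_0,x_1\in\R^n$ and an affine function $\ell$, positive on $(0,1)$, such that
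\begin{equation}\label{eq.LS}
\int_0^1g_i\big((1-t)x_0+tx_1\big)\,\ell(t)^{n-1}\,dt>0\,,\qquad i=1,2\,.
\end{equation}

\begin{proposition}\label{prop.fd}
There is $\eps=\eps(p,R,\delta)>0$ with the following property. Let $n\in\N$, and let $q$ be a polynomial on $\R^n$ of degree at most $p+1$ with $\int e^{-q}d\gamma_n=1$. Then, for every compact set $K\subset\{|\nabla q|<R\}$,
\[
\gamma_n(K)<\eps\quad\Longrightarrow\quad\int_Ke^{-q}\,d\gamma_n\leq\delta\,.
\]
\end{proposition}

\begin{proof}
Take $\eps=\min\{\delta,\delta^2/(4C_1^2)\}$ and suppose that the implication fails. Choose a continuous function $\zeta$ with $1_K\leq\zeta\leq1_{\{|\nabla q|<R\}}$ and $\int\zeta\,d\gamma_n<\eps$. The continuous integrable functions
\[
g_1=(\zeta-\delta)\,e^{-q-|x|^2/2}\,,\qquad g_2=(\eps-\zeta)\,e^{-|x|^2/2}
\]
have positive integrals, so \eqref{eq.LS} holds for some $x_0,x_1,\ell$. If $x_0=x_1$, then $\delta<\zeta(x_0)<\eps$, which is impossible. Otherwise, parametrize the segment $[x_0,x_1]$ by arclength, and let $m$ be the probability measure on it with density proportional to $\ell^{n-1}e^{-|x|^2/2}$. Since $\log\ell$ is concave, $m$ satisfies the assumptions of Lemma \ref{lem.1d}. Add a constant to $q$ so that $\int e^{-q}dm=1$. Then \eqref{eq.LS} reads $\int\zeta e^{-q}dm>\delta$ and $\int\zeta\,dm<\eps$. Since $|q'|\leq|\nabla q|$ along the segment, this contradicts Lemma \ref{lem.1d}.
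\end{proof}

\subsection{Comparison of KMS states with the Gaussian measure}

\begin{thm}\label{thm.ac}
Let $b$ be polynomial and let $\mu\in\KK(b)$. Then the restriction of $\mu$ to the set $\{u:b(u)\in H^{-1}\}$ is absolutely continuous with respect to $\gm$.
\end{thm}

\begin{proof}
By inner regularity, it suffices to show that $\mu(K)=0$ for every $R>1$ and every compact set $K\subset\{\sqrt\beta\,\|b\|_{H^{-1}}\leq R-1\}$ with $\gm(K)=0$. Fix $\delta\in(0,1)$ and let $\eps=\eps(p,R,\delta)$. By compactness, the sets $\Pi_n^{-1}(\Pi_nK)$ decrease to $K$. Hence $\gamma_n(\Pi_nK)<\eps$ for some $n$.

Apply Lemma \ref{lem.cond} with $S=\{1,\dots,n\}$. For almost every $w$, \eqref{eq.cond} is a linear system with polynomial coefficients. Iterating it shows that $\rho_w$ is smooth. On every line $\rho_w$ solves a linear differential equation, so it vanishes nowhere. Consequently $\mu^w=e^{-q_w}\gamma_n$, where $q_w$ is a polynomial of degree at most $p+1$ and $\partial_jq_w=\beta\langle b(\cdot+w),e_j\rangle$ almost everywhere. In the coordinates $\xi_j$ this gives
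\[
|\nabla_\xi q_w(x)|^2=\beta\,\|\Pi_nb(x+w)\|_{H^{-1}}^2\qquad\text{for almost every }x\in E_n\,.
\]
Up to a Lebesgue-null set, the section $\{x:x+w\in K\}$ is therefore contained in the compact set $\Pi_nK\cap\{|\nabla_\xi q_w|\leq R-1\}$. By Proposition \ref{prop.fd}, its $\mu^w$-measure is at most $\delta$. Thus $\mu(K)\leq\delta$, and $\delta$ is arbitrary.
\end{proof}

The next result does not use the polynomial structure, and it gives information even when $b$ is rougher than $H^{-1}$. Let $\sigma\geq1$. We say that $b$ is \emph{$\sigma$-bounded at $u$} if there is $m\in\N$ such that
\begin{equation}\label{eq.sb}
\|b(u+x)\|_{H^{-\sigma}}\leq m\qquad\text{for all }x\in E\text{ with }\|x\|_{H^\sigma}<1/m\,.
\end{equation}
The proof combines three known devices: a cutoff used in analysis on Wiener space \cite{UZ}, the semigroup form of Stein's method, and the entropy argument of \cite{BR}.

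\begin{proposition}\label{prop.coup}
Let $\mu\in\KK(b)$, and suppose that $b$ is $\sigma$-bounded at $\mu$-almost every point.
\begin{itemize}
\item[(i)] If $\Omega$ is a Borel set with $\gm(\Omega)=1$, then $\mu$-almost every $u$ belongs to $\Omega+H^{2-\sigma}$.
\item[(ii)] If $\sigma=1$, then $\mu\ll\gm$.
\end{itemize}
\end{proposition}

\begin{proof}
\emph{Localization:} For fixed $m$, the set of $u$ satisfying \eqref{eq.sb} has an analytic complement, so it is $\mu$-measurable. By inner regularity, it suffices to prove both claims for the restriction of $\mu$ to a compact subset $K$ of this set with $\mu(K)>0$. Define
\[
d_K(u)=\inf\{\|x\|_{H^\sigma}:x\in E,\ u-x\in K\}\in[0,\infty]\,,\qquad\chi=(1-m\,d_K)_+\,.
\]
The sets $\{d_K<t\}$ are countable unions of compact sets, so $\chi$ is Borel. We have $\chi=1$ on $K$ and $\|b\|_{H^{-\sigma}}\leq m$ on $\{\chi>0\}$. Moreover, $|\chi(u+x)-\chi(u)|\leq m\|x\|_{H^\sigma}$ for $x\in E$. By Rademacher's theorem on each $w+E_n$ and by Lemma \ref{lem.cond}, the gradient $\nabla\chi=\sum_j(\partial_j\chi)e_j$ exists $\mu$-almost everywhere and satisfies $\|\nabla\chi\|_{H^{-\sigma}}\leq m$.

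Let $\nu$ be the probability measure proportional to $\chi^2\mu$. The coordinates $\langle u,e_j\rangle$ are $\nu$-integrable, because $B_j$ and $\langle b,e_j\rangle$ are. The product rule and Lemma \ref{lem.cond} show that
\[
\nu\in\KK(c)\,,\qquad\text{where}\quad c=b-\frac{2\nabla\chi}{\beta\chi}\quad\nu\text{-almost everywhere},
\]
and we have $\mathcal I:=\int\|c\|_{H^{-\sigma}}^2\,d\nu<\infty$. It is enough to prove (i) and (ii) for $\nu$. We denote by $\nu_n$ the image of $\nu$ under $\Pi_n$.

\medskip
\emph{Proof of} (i). Consider on $E_n$ the semigroup $T_tf(x)=\int f(e^{-t}x+\sqrt{1-e^{-2t}}\,y)\,\gamma_n(dy)$, whose generator is
\[
L=\sum_{j\leq n}\big((\beta\lambda_j)^{-1}\partial_j^2-\langle x,e_j\rangle\,\partial_j\big)\,.
\]
Let $f\in\mathscr C^\infty_b(E_n)$ be $1$-Lipschitz for the $H^{2-\sigma}$ norm, so that $T_tf$ is $e^{-t}$-Lipschitz. We apply \eqref{eq.ibp} for $\nu$ with $G=(\partial_jT_tf)\circ\Pi_n$ and use $\|A^{-1}c\|_{H^{2-\sigma}}=\|c\|_{H^{-\sigma}}$. This gives
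\[
\Big|\int LT_tf\,d\nu_n\Big|=\Big|\int\big\langle\nabla T_tf(\Pi_nu),A^{-1}c(u)\big\rangle\,d\nu\Big|\leq e^{-t}\sqrt{\mathcal I}\,.
\]
Integrating in $t$, we obtain $|\int f\,d\gamma_n-\int f\,d\nu_n|\leq\sqrt{\mathcal I}$. By Kantorovich-Rubinstein duality, there is a coupling $\pi_n$ of $\nu_n$ and $\gamma_n$ with $\int\|u-\phi\|_{H^{2-\sigma}}\,\pi_n(du,d\phi)\leq\sqrt{\mathcal I}$. The marginals converge narrowly on $H^{-s}$ to $\nu$ and $\gm$. Hence a subsequence of $(\pi_n)$ converges to a coupling $\pi$ of these two measures, which satisfies the same bound by lower semicontinuity. So $\phi\in\Omega$ and $u-\phi\in H^{2-\sigma}$ hold $\pi$-almost surely. The set $\Omega+H^{2-\sigma}$ is analytic, hence $\nu$-measurable, and (i) follows.

\medskip
\emph{Proof of} (ii). By Lemma \ref{lem.cond}, $\nu_n=f_n\gamma_n$ with $f_n\in W^{1,1}_{loc}$ and $\nabla f_n=-\beta f_n\,\mathbb E_\nu[\Pi_nc\mid\Pi_nu]$. Gross's logarithmic Sobolev inequality \cite{Gross} and Jensen's inequality give
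\[
\int f_n\log f_n\,d\gamma_n\leq\frac1{2\beta}\int\Big\|\frac{\nabla f_n}{f_n}\Big\|_{H^{-1}}^2d\nu_n\leq\frac{\beta\,\mathcal I}2\,.
\]
Thus the $\gm$-martingale $(f_n\circ\Pi_n)$ is uniformly integrable, and its limit is a density for $\nu$.
\end{proof}

\subsection{Uniqueness}
We now relate $b$ to a Borel energy functional $h^I:H^{-s}\to\R$. We assume that, for every $j$ and $\gm$-almost every $u$,
\begin{equation}\label{hyp}
t\mapsto h^I(u+te_j)\ \text{ belongs to }W^{1,1}_{loc}(\R)\text{ and has derivative }\ \langle b(u+te_j),e_j\rangle\,.
\end{equation}
Recall from \cite{AS} that $\mathbb D^{1,r}(\gm)$ is the closure of $\mathscr C^\infty_{c,cyl}$ for the norm $\|F\|_{L^r(\gm)}+\|\nabla F\|_{L^r(\gm;H^{-s})}$. Hypothesis \eqref{hyp} holds if $h^I\in\mathbb D^{1,1}(\gm)$ and $b$ is any representative of $\nabla h^I$. Indeed, by Fubini's theorem, cylindrical approximations with summable errors converge in $W^{1,1}_{loc}$ on almost every line. We shall also use the condition
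\begin{equation}\label{hyp.int}
e^{-\beta h^I}\in L^1(\gm)\qquad\text{and}\qquad B_j\,e^{-\beta h^I}\in L^1(\gm)\quad\text{for all }j\,.
\end{equation}
It follows from the assumptions $h^I\in\mathbb D^{1,2}(\gm)$ and $e^{-\beta h^I}\in L^2(\gm)$ of \cite[Theorem 4.14]{AS}. Under \eqref{hyp.int}, the Gibbs measure $\mu_\beta$ is the probability measure proportional to $e^{-\beta h^I}\gm$.

\begin{thm}\label{thm.main}
Assume \eqref{hyp}.
\begin{itemize}
\item[(i)] The set $\KK(b)$ contains a measure $\mu\ll\gm$ if and only if \eqref{hyp.int} holds, and in this case $\mu=\mu_\beta$.
\item[(ii)] Suppose that $b$ is polynomial with values in $H^{-1}$, or that $b$ is $1$-bounded at every point. Then
\[
\KK(b)=\{\mu_\beta\}
\]
if \eqref{hyp.int} holds, and $\KK(b)$ is empty otherwise.
\end{itemize}
In particular, {\rm(ii)} applies whenever $s\leq1$ and $b:H^{-s}\to H^{-s}$ is polynomial or continuous.
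\end{thm}

\begin{proof}
Assume \eqref{hyp.int}. On almost every line $w+\R e_j$, the conditional density of $\mu_\beta$ is proportional to $\exp(-\beta h^I(w+te_j)-\beta\lambda_jt^2/2)$. By \eqref{hyp} and \eqref{hyp.int}, it belongs to $W^{1,1}(\R)$ and satisfies \eqref{eq.cond}. So $\mu_\beta\in\KK(b)$, as in \cite[Theorem 4.11]{AS}.

Conversely, let $\mu=\varrho\,\gm\in\KK(b)$, and fix $j$. On $\gm$-almost every line $w+\R e_j$, the function $\varrho(w+te_j)e^{-\beta\lambda_jt^2/2}$ either vanishes almost everywhere or is a multiple of the density $\rho_w$ of Lemma \ref{lem.cond}. In both cases $\varrho$ belongs to $W^{1,1}_{loc}$ on this line, with derivative $-\beta\langle b,e_j\rangle\varrho$. Functions in $W^{1,1}_{loc}(\R)$ have locally absolutely continuous versions, so the product and chain rules apply. By \eqref{hyp}, the function $\varrho\,e^{\beta h^I}$ is almost everywhere constant on the line.

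Hence the bounded function $\arctan(\varrho\,e^{\beta h^I})$ is unchanged when any one of the independent variables $\xi_j$ is integrated out. It therefore agrees almost surely with a tail measurable function, and it is constant by Kolmogorov's zero-one law. So $\varrho$ is a positive multiple of $e^{-\beta h^I}$. This gives $\mu=\mu_\beta$, and \eqref{hyp.int} follows from $\mu\in\KK(b)$.

In the situation of (ii), every $\mu\in\KK(b)$ satisfies $\mu\ll\gm$, by Theorem \ref{thm.ac} or by Proposition \ref{prop.coup}\,(ii). We conclude by (i).
\end{proof}

\begin{cor}\label{cor.poly}
Let $s\leq1$. Let $h^I_N$ be cylindrical polynomials of uniformly bounded degree which converge in $\mathbb D^{1,2}(\gm)$ to a functional $h^I$ with $e^{-\beta h^I}\in L^2(\gm)$. Pass if necessary to any subsequence along which $b_N=\nabla h^I_N$ converges $\gm$-almost surely, and define $b$ by \eqref{eq.b}. Then $\KK(b)=\{\mu_\beta\}$.
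\end{cor}

\begin{proof}
The map $b$ is a representative of $\nabla h^I$, and it is polynomial by Lemma \ref{lem.lim}.
\end{proof}

\begin{remark}\label{rem.rep}
Some condition on the representative is needed in Theorem \ref{thm.main}\,(ii). Let $\theta_j:\R\to[-\frac12,\frac12]$ be smooth and odd, with $\theta_j(t)=\frac12$ for $t\geq2^{-j}$. Let $\mu$ be the measure under which the $\xi_j$ are independent with laws $(1+\theta_j)\gamma_1$. Consider the set on which $|\xi_j|>2^{-j}$ for all large $j$ and the proportion of positive $\xi_j$ tends to $3/4$. It has $\mu$-measure one and $\gm$-measure zero. Define $\langle b,e_j\rangle=-\beta^{-1}\partial_j\log(1+\theta_j(\xi_j))$ on this set, and $b=0$ elsewhere. Then $b$ takes values in $E$ and represents the gradient of $h^I=0$, yet both $\mu$ and $\gm$ belong to $\KK(b)$.
\end{remark}

\section{Nonlinear PDEs}\label{sec.pde}
We equip $\T^d=\R^d/(2\pi\Z)^d$ with the normalized Lebesgue measure. We take $H=L^2(\T^d;\K)$ and $A=1-\Delta$, with $\K=\C\simeq\R^2$ for Schr\"odinger equations and $\K=\R$ for wave equations. The basis $(e_j)$ is trigonometric, so that $E$ is the space of trigonometric polynomials. We assume $s\geq0$ and $s>\frac d2-1$. We write $P_N$ for the projection onto the frequencies $|k|\leq N$, and $u_N=P_Nu$.

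\subsection{Nonlinear Schr\"odinger equations}\label{sec.nls}
Let $d\in\{1,2\}$ and let $p\geq3$ be odd. We treat both choices of $\K$ at once. For $z\in\K$ put
\[
U(z)=\frac{|z|^{p+1}}{p+1}\,,\qquad f(z)=\nabla U(z)=|z|^{p-1}z\,.
\]

\emph{The vector field:} If $d=2$, let $c_N\lesssim\log(2+N)$ be the variance of a real component of $u_N(x)$ under $\gm$. If $d=1$, let $c_N=0$. For a polynomial $g$ in the real components of $z$, we denote by $\wick{g(u_N)}$ the polynomial $e^{-c_N\Delta_z/2}g$ evaluated at $u_N$. This is the usual Wick ordering when $d=2$, and it has no effect when $d=1$. Since $e^{-c_N\Delta_z/2}$ commutes with translations,
\begin{equation}\label{eq.binom}
\wick{g(v_N+\phi_N)}=\sum_\alpha\frac1{\alpha!}\,\partial^\alpha g(v_N)\,\wick{\phi_N^\alpha}=\sum_\alpha\frac1{\alpha!}\,v_N^\alpha\;\wick{\partial^\alpha g(\phi_N)}\,.
\end{equation}
We set
\[
h^I_N(u)=\int_{\T^d}\wick{U(u_N)}\,dx\,,\qquad b_N(u)=\nabla h^I_N(u)=P_N\,\wick{f(u_N)}\,,
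\]
and we define $b:H^{-s}\to H^{-s}$ by \eqref{eq.b}. Note that $b$ depends on $s$ through the topology in which the limit is taken.

Let $\Omega$ be the set of $\phi$ such that $\wick{\phi_N^\alpha}$ converges for all $|\alpha|\leq p+1$, in $L^\infty$ if $d=1$, and in $\mathcal C^{-\eps}=B^{-\eps}_{\infty,\infty}$ for all $\eps>0$ if $d=2$. Then $\Omega+E=\Omega$ by \eqref{eq.binom}, and $\gm(\Omega)=1$ by Lemma \ref{lem.wick}. On $\Omega$, the sequence $b_N$ converges in $H^{-s}$ and $h^I_N$ converges to a limit $h^I$. The Gibbs measure $\mu_\beta$ is the one associated with this $h^I$.

\medskip
\emph{Fluctuations around a rough function:} Let $v\in H^a$, where
\begin{equation}\label{eq.a}
0<a<\frac d2\,,\qquad(p-1)\Big(\frac12-\frac ad\Big)<1\,.
\end{equation}
Then $H^a\subset L^r$ for some $r>p-1$. The exponent
\[
a_*=2-s_*=\frac d2-\frac dp
\]
satisfies \eqref{eq.a}, and it is critical for the embedding $H^{a_*}\subset L^p$. For $\phi\in\Omega$ define
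\begin{align*}
h^v(\phi)&=\lim_Nh_N^v(\phi)\,,\qquad h_N^v(\phi)=\sum_{|\alpha|\geq2}\frac1{\alpha!}\int_{\T^d}\partial^\alpha U(v)\,\wick{\phi_N^\alpha}\,dx\,,\\
b^v(\phi)&=\lim_N\sum_{|\alpha|\geq1}\frac1{\alpha!}\,\partial^\alpha f(v)\,\wick{\phi_N^\alpha}\qquad\text{in }H^{-1}\,,
\end{align*}
and set both equal to zero outside $\Omega$. The limits exist by Lemma \ref{lem.prod}, since each term contains at most $p-1$ factors of $v$. On $\Omega$ we have $h^0=h^I$ and $b^0=b$.

\begin{lemma}\label{lem.nelson}
The pair $(h^v,b^v)$ satisfies \eqref{hyp}, and the functions $e^{-\beta h^v}$ and $\|b^v\|_{H^{-1}}$ belong to $L^q(\gm)$ for all $q<\infty$. Consequently, the probability measure $\nu^v$ proportional to $e^{-\beta h^v}\gm$ belongs to $\KK(b^v)$.
\end{lemma}

\begin{proof}
On a line $\phi+\R e_j\subset\Omega$, the $h^v_N$ are polynomials of bounded degree which converge pointwise. Hence their derivatives converge too. For large $N$, the derivative of $h^v_N$ is the $e_j$-component of the sum defining $b^v$. This proves \eqref{hyp}. Put $r=(p+1)/2$. Lemmas \ref{lem.wick} and \ref{lem.prod} give the claim on $b^v$, and also, for some $\delta>0$,
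\begin{equation}\label{eq.rate}
\|h^v-h_N^v\|_{L^q(\gm)}\leq Cq^rN^{-\delta}\,,\qquad q\geq2\,.
\end{equation}

We now follow Nelson's argument \cite{Simon}. For $y,z\in\K$, Taylor's formula and homogeneity give
\[
\sum_{|\alpha|\geq2}\frac{\partial^\alpha U(y)}{\alpha!}z^\alpha\geq|z|^2\int_0^1(1-t)|y+tz|^{p-1}dt\geq c\,|z|^2(|y|+|z|)^{p-1}
\]
with $c>0$. If $|\alpha|=k\geq2$, then $|\partial^\alpha U(y)|\lesssim|y|^{p+1-k}$. By Young's inequality, Wick ordering changes $z^\alpha$ by at most $\eta|z|^k+C_\eta c_N^{k/2}$, for any $\eta>0$. For small $\eta$, the terms $\eta|y|^{p+1-k}|z|^k$ are absorbed by the lower bound above. Since $v\in L^{p-1}$, we obtain $h_N^v\geq-C(\log N)^r$ for $N\geq2$. We apply Markov's inequality to \eqref{eq.rate}, with $q$ a small multiple of $N^{\delta/r}$. For large $N$ this gives
\[
\gm\big(h^v<-C(\log N)^r-1\big)\leq\exp(-cN^{\delta/r})\,.
\]
Hence $e^{-\beta h^v}$ has moments of all orders. The last claim follows from Theorem \ref{thm.main}\,(i).
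\end{proof}

\begin{thm}\label{thm.nls}
Let $d\in\{1,2\}$, let $p\geq3$ be odd, let $\beta>0$, and let $s_*=2-\frac d2+\frac dp$.
\begin{itemize}
\item[(i)] If $s\leq s_*$, then $\KK(b)=\{\mu_\beta\}$.
\item[(ii)] If $s>s_*$, then $\KK(b)$ contains a family $(\mu^\tau)_{\tau\in\R}$ of mutually singular measures with $\mu^0=\mu_\beta$. Under each $\mu^\tau$, the sequence $b_N(u)$ converges almost surely in $H^{-s}$, and $\|u\|_{H^{-s}}$ and $\|b(u)\|_{H^{-s}}$ have moments of all orders.
\end{itemize}
In particular, the Gibbs measure is the only $(\beta,X)$-KMS state of the NLS on $H^{-s}$ if and only if $s\leq s_*$.
\end{thm}

\begin{proof}
Lemma \ref{lem.nelson} with $v=0$ shows that $(h^I,b)$ satisfies \eqref{hyp} and that $\mu_\beta\in\KK(b)$.

\medskip
\emph{Proof of} (i). Let $\mu\in\KK(b)$. By Lemma \ref{lem.lim}, Theorem \ref{thm.ac} and Theorem \ref{thm.main}\,(i), it suffices to show that $b(u)\in H^{-1}$ for $\mu$-almost every $u$.

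Let $\DD$ be as in Lemma \ref{lem.lim}, and let $u\in\DD$. For each constant $z\in\K$, the sequence
\[
b_N(u+z)=\sum_\alpha\frac{z^\alpha}{\alpha!}\,P_N\,\wick{\partial^\alpha f(u_N)}
\]
converges in $H^{-s}$. Hence each $P_N\,\wick{\partial^\alpha f(u_N)}$ converges to some $W_\alpha\in H^{-s}\subset H^{-s_*}$. Passing to the limit in each Fourier coefficient of \eqref{eq.binom}, we find
\[
b(u+\psi)=\sum_\alpha\frac1{\alpha!}\,\psi^\alpha\,W_\alpha\qquad\text{for all }\psi\in E\,.
\]
Since $s_*>d/2$, the space $H^{s_*}$ is an algebra, and by duality it acts boundedly on $H^{-s_*}$. As $\DD+E=\DD$, it follows that $1_{\DD}\,b$ is $s_*$-bounded at every point. By Lemma \ref{lem.lim}, $\mu\in\KK(1_\DD\,b)$. Proposition \ref{prop.coup}\,(i) then shows that $\mu$-almost every $u$ can be written as
\begin{equation}\label{eq.dec}
u=\phi+v\,,\qquad\phi\in\Omega\,,\quad v\in H^{a_*}\,.
\end{equation}
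For all such $\phi,v$ and all $\sigma\geq1$, the first expansion in \eqref{eq.binom} and Lemma \ref{lem.prod} give
\begin{equation}\label{eq.boot}
\|b(\phi+v)\|_{H^{-\sigma}}\leq\sup_N\|b_N(\phi+v)\|_{H^{-\sigma}}\leq\sup_N\|f(v_N)\|_{H^{-\sigma}}+C(\phi)\big(1+\|v\|_{H^{a_*}}\big)^{p-1}\,.
\end{equation}
Moreover, $\|f(v_N)\|_{L^1}\lesssim\|v\|_{H^{a_*}}^p$, and $L^1\subset H^{-\sigma}$ for $\sigma>d/2$. If $d=1$, we take $\sigma=1$ and we are done.

If $d=2$, we take $\sigma=1+1/p$ and apply \eqref{eq.boot} with $v+\psi$ in place of $v$, where $\psi\in E$. This shows that $b$ is $\sigma$-bounded at $\mu$-almost every point. By Proposition \ref{prop.coup}\,(i) again, we may choose $v\in H^{1-1/p}$ in \eqref{eq.dec}. Since $H^{1-1/p}\subset L^{2p}$, the sequence $f(v_N)$ is now bounded in $L^2$. Then \eqref{eq.boot} with $\sigma=1$ gives $b(u)\in H^{-1}$.

\medskip
\emph{Proof of} (ii). Since $2-s<a_*$, we can choose $a\in[2-s,a_*)$ satisfying \eqref{eq.a}. For each $\tau\in\R$, Proposition \ref{prop.ci} provides a real function $v=v^\tau\in H^a$ with mean $\tau$ such that
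\begin{equation}\label{eq.stat}
f(v_N)=v_N^p\longrightarrow-Av\qquad\text{in }H^{-s}\,.
\end{equation}
We take $v^0=0$. Let $\phi\in\Omega$. By \eqref{eq.binom}, \eqref{eq.stat}, Lemma \ref{lem.prod} and the inequality $s>1$, the sequence $b_N(v+\phi)$ converges in $H^{-s}$ to $-Av+b^v(\phi)$. Thus
\[
A(v+\phi)+b(v+\phi)=A\phi+b^v(\phi)\,.
\]
By Lemma \ref{lem.nelson}, the image $\mu^\tau$ of $\nu^v$ under the map $\phi\mapsto v+\phi$ therefore belongs to $\KK(b)$, and it has the stated moments.

The measure $\mu^\tau$ is equivalent to the translate of $\gm$ by $v^\tau$. By the Cameron-Martin theorem, it remains to show that $v^\tau-v^{\tau'}\notin H^1$ for $\tau\neq\tau'$. Write $v=v^\tau$ and $\tilde v=v^{\tau'}$, and suppose that $y=v-\tilde v\in H^1$. Then $y_N\to y$ in every $L^q$ with $q<\infty$, while $v_N$ and $\tilde v_N$ converge in $L^r$ for some $r>p-1$. Subtracting the two equations \eqref{eq.stat}, we obtain
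\[
Ay+\Gamma y=0\,,\qquad\Gamma=\sum_{j=0}^{p-1}v^j\,\tilde v^{\,p-1-j}\in L^{r/(p-1)}\,.
\]
Here $\Gamma\geq0$ because $p$ is odd. Pairing with $y_N$ and letting $N\to\infty$ gives $\|y\|_{H^1}^2+\int\Gamma y^2\,dx=0$. So $y=0$, which contradicts $\int y\,dx=\tau-\tau'\neq0$.
\end{proof}

\begin{remark}
When $d=1$, one may instead define $b(u)=|u|^{p-1}u$ for $u\in L^p$ and $b(u)=0$ otherwise. This nonlinearity is polynomial with values in $L^1\subset H^{-1}$, so Theorem \ref{thm.main} gives uniqueness for every $s$. The additional states in Theorem \ref{thm.nls}\,(ii) are thus due to the weak topology in which the truncations converge, and not to the size of the phase space.
\end{remark}

\subsection{Hartree equations}\label{sec.hartree}
Let $d\leq3$ and let $V\in L^1(\T^d)$ be even. As in \cite[Section 5.1]{AS}, assume that $V\geq0$ if $d=1$, and that $0\leq\hat V(k)\lesssim\langle k\rangle^{-2(d-2)-\epsilon}$ for some $\epsilon>0$ if $d=2,3$. Here $\langle k\rangle=(1+|k|^2)^{1/2}$. Put
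\[
h_N^I(u)=\frac14\iint\wick{|u_N(x)|^2}\;V(x-y)\;\wick{|u_N(y)|^2}\,dx\,dy\,,
\]
where $\wick{|u_N|^2}$ stands for $|u_N|^2$ if $d=1$, and for $|u_N|^2-\int|u_N|^2d\gm$ if $d=2,3$. These quartic polynomials converge in $\mathbb D^{1,2}(\gm)$ to a functional $h^I\geq0$. For $d=2,3$ this is shown in the proof of \cite[Proposition 5.1]{AS}, and for $d=1$ it follows from Lemma \ref{lem.wick}. We define $b$ as in Corollary \ref{cor.poly}, which then yields the following result.

\begin{cor}\label{cor.hartree}
If $s\leq1$, the Gibbs measure is the only $(\beta,X)$-KMS state of the Hartree equation among all Borel probability measures on $H^{-s}(\T^d)$, $d=1,2,3$.
\end{cor}

\emph{One-dimensional Bose gases:} We turn to the setting of \cite{AFPR}, where the energy is normalized to be twice ours. Let $H=L^2(\Lambda;\C)$ and $s=0$, with either $\Lambda=\T$ and $A=1-\Delta$, or $\Lambda=\R$ and $A=-\Delta+|x|^\theta$, $\theta>2$. Let $V\geq0$ be even and uniformly locally square integrable, and put
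\[
h^I(u)=\frac14\iint|u(x)|^2\,V(x-y)\,|u(y)|^2\,dx\,dy\,,\qquad b(u)=(V*|u|^2)\,u\,.
\]
The functional $h^I$ is finite $\gm$-almost surely \cite[Appendix A]{AFPR}. In that paper the KMS condition is tested on exponentials.

\begin{cor}\label{cor.bose}
Let $\mu$ be a Borel probability measure on $L^2(\Lambda)$. Suppose that the identity in \eqref{eq.kms} holds, with absolutely convergent integrals, for $F=e^{i\langle g,\cdot\rangle}$ and $G=e^{i\langle g',\cdot\rangle}$, for all $g,g'\in\mathscr C_c^\infty(\Lambda)$. Then $\mu=\mu_\beta$.
\end{cor}

\begin{proof}
The Sobolev inequality on unit intervals gives $\sup_y\|V(\cdot-y)\varphi\|_{L^2}\lesssim\|\varphi\|_{H^1}$. Hence
\[
\iint V(x-y)\,|u_1(y)u_2(y)u_3(x)\varphi(x)|\,dx\,dy\lesssim\|u_1\|_{L^2}\|u_2\|_{L^2}\|u_3\|_{L^2}\|\varphi\|_{H^1}\,.
\]
So $b$ is a continuous cubic map from $L^2$ to $H^{-1}$, the set $\{h^I<\infty\}$ is invariant under translations by $E$, and \eqref{hyp} holds. Taking $g=J\varphi$ and $g'=k-g$, we get
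\begin{equation}\label{eq.bose}
\int\langle\nabla G,\varphi\rangle\,d\mu=\beta\int\big(\langle u,A\varphi\rangle+\langle b(u),\varphi\rangle\big)\,G\,d\mu
\end{equation}
for $G=e^{i\langle k,\cdot\rangle}$ and $\varphi,k\in\mathscr C_c^\infty(\Lambda)$. By dominated convergence, this extends to all $k\in L^2$. Let $G_0\in\mathscr C^\infty_{b,cyl}$. By Fourier inversion, \eqref{eq.bose} holds for $G=G_0\,e^{-\beta\|\Pi_nu\|^2}$ with $n$ large, and in the limit it holds for $G=G_0\,e^{-\beta\|u\|^2}$. For this $G$, both sides are continuous in $\varphi$ for the graph norm of $A$. Since $\mathscr C_c^\infty(\Lambda)$ is a core for $A$, we may take $\varphi=e_j$.

Thus the probability measure proportional to $e^{-\beta\|u\|^2}\mu$ satisfies \eqref{eq.ibp} for the nonlinearity $b(u)+2u$, which is the gradient of $h^I(u)+\|u\|^2$. By Theorem \ref{thm.main}\,(ii), it is proportional to $e^{-\beta h^I-\beta\|u\|^2}\gm$. Hence $\mu=\mu_\beta$.
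\end{proof}

\subsection{Nonlinear wave (Klein-Gordon) equations}
Let $\K=\R$, and let $b$ be a real nonlinearity on $\T^d$ defined as in Subsection \ref{sec.nls} or \ref{sec.hartree}; for the real Hartree functional see \cite[Section 5.2]{AS}. The equation $\partial_t^2u+Au+b(u)=0$ has the phase space $H^{-s}\oplus H^{-s-1}$ and the vector field
\[
X(u,w)=J\big(Au+b(u),w\big)\,,\qquad J(u,w)=(w,-u)\,.
\]
Its Gibbs measure is $\mu_\beta\otimes\omega_\beta$, where $\omega_\beta$ is the white noise with covariance $\beta^{-1}$.

\begin{cor}\label{cor.wave}
The $(\beta,X)$-KMS states of the wave equation are exactly the measures $\mu\otimes\omega_\beta$ with $\mu\in\KK(b)$. For the power nonlinearity, the Gibbs measure is therefore the only KMS state if and only if $s\leq s_*$. For the Hartree nonlinearity, it is the only KMS state if $s\leq1$.
\end{cor}

\begin{proof}
The isometry $J$ preserves each $E_n\oplus E_n$, so the proofs of Lemmas \ref{lem.ibp} and \ref{lem.cond} apply unchanged. The KMS condition is thus equivalent to \eqref{eq.ibp} in the variable $u$, together with the same identity in the variable $w$ with $\beta\langle w,e_j\rangle$ in place of $B_j$. By \eqref{eq.cond}, the latter means that for every $n$ the conditional law of $\Pi_nw$, given all the other coordinates, is the centered Gaussian with covariance $\beta^{-1}$. So $w$ is a white noise independent of $u$, which proves the first claim. The others follow from Theorem \ref{thm.nls} and Corollary \ref{cor.poly}.
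\end{proof}

\appendix
\section{Wick powers and products}\label{app.wick}
We use the notation of Subsection \ref{sec.nls}, and $\Delta_j$ denotes the Littlewood-Paley projections. Both lemmas below are well known, see for instance \cite{DD,OT,BCD}. We recall the proofs in the form that we need.

\begin{lemma}\label{lem.wick}
For every $\eps>0$ there are $C,\delta>0$ such that, for $|\alpha|\leq p+1$, $M\geq N\geq1$ and $q\geq2$,
\[
\big\|\wick{\phi_M^\alpha}-\wick{\phi_N^\alpha}\big\|_{L^q(\gm;\,\mathcal C^{-\eps})}\leq C\,q^{|\alpha|/2}N^{-\delta}\,.
\]
If $d=1$, the same holds with $L^\infty$ in place of $\mathcal C^{-\eps}$. In particular, $\gm(\Omega)=1$.
\end{lemma}

\begin{proof}
Let $d=2$ and $n=|\alpha|\geq1$, and let $Y$ be the difference to be estimated. It is a stationary field in the $n$-th Wiener chaos. For $0<\eta<2/n$, Wick's theorem gives
\[
\mathbb E|\hat Y(k)|^2\lesssim\sum_{\substack{k_1+\dots+k_n=k\\ \max_i|k_i|>N}}\ \prod_{i}\langle k_i\rangle^{-2}\leq N^{-\eta}\sum_{k_1+\dots+k_n=k}\ \prod_i\langle k_i\rangle^{-2+\eta}\lesssim N^{-\eta}\langle k\rangle^{-2+n\eta}\,.
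\]
Hence $\mathbb E|\Delta_jY(x)|^2\lesssim N^{-\eta}2^{jn\eta}$. The $L^q$ norm of a Gaussian polynomial of degree $n$ is at most $(q-1)^{n/2}$ times its $L^2$ norm \cite[Theorem I.22]{Simon}. Together with Bernstein's inequality, this yields
\[
\|\Delta_jY\|_{L^q(\gm;L^\infty)}\lesssim q^{n/2}N^{-\eta/2}\,2^{j(2/q+n\eta/2)}\,.
\]
We may assume $q\geq4/\eps$. Choosing $n\eta<\eps$ and summing over $j$ with the weights $2^{-j\eps}$ proves the estimate.

If $d=1$, the same argument applies to $Y=\phi_M-\phi_N$, for which $\mathbb E|\Delta_jY(x)|^2\lesssim N^{-1/2}2^{-j/2}$. This gives the bound in $L^\infty$ for $|\alpha|=1$, and H\"older's inequality gives it for the powers. In both cases, almost sure convergence follows from the Borel-Cantelli lemma, on taking $q\delta>1$.
\end{proof}

\begin{lemma}\label{lem.prod}
Let $d\leq2$ and let $a$ satisfy \eqref{eq.a}. There is $\eps>0$ such that, for $0\leq k\leq p-1$, every smooth function $W$ and all $g_1,\dots,g_k\in H^a$,
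\[
\|W\,g_1\cdots g_k\|_{H^{-1}}\lesssim\|W\|_{\mathcal C^{-\eps}}\prod_{i=1}^k\|g_i\|_{H^a}\,.
\]
\end{lemma}

\begin{proof}
Choose $q,q_0\in[2,\infty)$ with $\frac1q>\frac12-\frac ad$ and $\frac{p-1}q+\frac1{q_0}\leq1$. For small $\eps$, Bernstein's inequality gives $H^a\subset B^{2\eps}_{q,\infty}$ and $H^1\subset B^{2\eps}_{q_0,\infty}$. The norm of $B^{2\eps}_{r,\infty}$ is equivalent to $\|g\|_{L^r}+\sup_{y\neq0}|y|^{-2\eps}\|g(\cdot+y)-g\|_{L^r}$. Hence, for $\varphi\in H^1$, H\"older's inequality shows that $g=\varphi\,g_1\cdots g_k$ satisfies
\[
\|g\|_{B^{2\eps}_{1,\infty}}\lesssim\|\varphi\|_{H^1}\prod_i\|g_i\|_{H^a}\,.
\]
Finally, $|\int Wg\,dx|\leq\sum_{|i-j|\leq1}\|\Delta_iW\|_{L^\infty}\|\Delta_jg\|_{L^1}\lesssim\|W\|_{\mathcal C^{-\eps}}\|g\|_{B^{2\eps}_{1,\infty}}$.
\end{proof}

\section{Rough stationary solutions}\label{app.ci}
Christ \cite{Christ} observed that a nonlinearity defined through Fourier cutoffs allows additional rough solutions. Constructions which reach the threshold of integrability of the nonlinearity were given by Pathak \cite{Pathak} and by Gismondi, Ma, Pathak and Radu \cite{GMPR} for equations of KdV type, and by Peng \cite{Peng} for the time-dependent cubic NLS on $\T$. The perturbation below consists of two wave packets, one of which is linear in the error, as in \cite{Peng}. We give a full proof, because we need stationary solutions for all odd $p$ and $d\leq2$, with convergence of all the truncations in $H^{-s}$ for every $s>s_*$.

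Throughout this appendix, $s>s_*$, and $a\in[2-s,a_*)$ satisfies \eqref{eq.a}. In particular $s>d/2$, so that $L^1\subset H^{-s}$. All functions are real-valued.

\begin{lemma}\label{lem.step}
Let $v$ be a trigonometric polynomial and put $\RR=Av+v^p$. Let $M\geq1$ be such that $v$ and $\RR$ have their frequencies in $\{|k|\leq M\}$, and let $\delta>0$. Then there is a trigonometric polynomial $w$ with frequencies in $\{|k|>M\}$ such that
\begin{gather*}
\|w\|_{H^a}\leq\delta\,,\qquad\|A(v+w)+(v+w)^p\|_{H^{-s}}\leq\delta\,,\\
\sup_N\|(v+P_Nw)^p-v^p\|_{H^{-s}}\leq\|\RR\|_{H^{-s}}+\delta\,.
\end{gather*}
\end{lemma}

\begin{proof}
Let $\lambda>2pM$ and $L\geq1$ be integers, and let $\mathbf e$ be the first coordinate vector of $\Z^d$. Define
\[
S_1=\{n\in\Z^d:|n-p^2L\,\mathbf e|_\infty\leq L\}\,,\qquad S_2=S_1+\dots+S_1\quad(p-1\text{ terms})\,.
\]
The four sets $\pm S_1,\pm S_2$ are disjoint and do not contain $0$. Let $\kappa>0$ be given by $2p\,|S_1|^{p-1}\kappa^p=1$, and put
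\begin{equation}\label{eq.w}
w(x)=\kappa\sum_{n\in S_1\cup(-S_1)}e^{i\lambda n\cdot x}-\kappa\sum_{n\in S_2\cup(-S_2)}\ \sum_{|k|\leq M}\hat\RR(k)\,e^{i(\lambda n+k)\cdot x}\,.
\end{equation}
This function is real. Its frequencies are distinct and larger than $M$ in modulus, and $P_Nw$ is obtained by deleting some terms of \eqref{eq.w}. Below, $C$ may depend on $v$ and $M$, but not on $\lambda$, $L$ or $N$. Since $|S_1|$ and $|S_2|$ are comparable to $L^d$, we have
\begin{equation}\label{eq.wsize}
\|\hat w\|_{\ell^{p/(p-1)}}\leq C\,,\qquad\|w\|_{H^a}\leq C\kappa L^{d/2}(\lambda L)^a\leq C\lambda^aL^{a-a_*}\,.
\end{equation}

Expand $(P_Nw)^p$ as a sum of products of $p$ terms of \eqref{eq.w}, with indices $n_1,\dots,n_p$. Each index can be written as $n_i=\epsilon_im_i\,p^2L\,\mathbf e+n_i'$, with $\epsilon_i=\pm1$, $m_i\in\{1,p-1\}$ and $|n_i'|_\infty\leq(p-1)L$. If $\sum_in_i=0$, then $\sum_i\epsilon_im_i=0$, because $p(p-1)<p^2$. Let $j$ be the number of indices with $m_i=p-1$. As $p-1$ is even, $p-j$ must be even, so $j$ is odd. These $j$ indices then contribute at least $p-1$ in modulus to $\sum_i\epsilon_im_i$, and the others contribute at most $p-j$. Therefore $j=1$, and the other $p-1$ indices all have the opposite sign.

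For each $k$, the sum \eqref{eq.w} gives exactly $2p\,|S_1|^{p-1}=\kappa^{-p}$ products of this type, and each of them equals $-\kappa^p\hat\RR(k)e^{ik\cdot x}$. Some of them may be deleted by $P_N$. The products with $\sum_in_i\neq0$ have frequencies of modulus at least $\lambda-pM\geq\lambda/2>M$. Hence
\[
(P_Nw)^p=-\sum_{|k|\leq M}\theta_N(k)\,\hat\RR(k)\,e^{ik\cdot x}+r_N\,,
\]
where $0\leq\theta_N\leq1$, $\theta_N=1$ for large $N$, and $r_N$ is the part of $(P_Nw)^p$ with frequencies $|k|\geq\lambda/2$. By Young's inequality and \eqref{eq.wsize}, the Fourier coefficients of $(P_Nw)^p$ are bounded by $C$. Thus $\|r_N\|_{H^{-s}}\leq C\lambda^{d/2-s}$. We fix $\lambda$ so that this is at most $\delta/2$.

Now let $L\to\infty$. By \eqref{eq.wsize}, $\|Aw\|_{H^{-s}}\leq\|w\|_{H^a}\to0$. Since $H^a\subset L^{p-1}$, we also have, uniformly in $N$,
\[
\|(v+P_Nw)^p-v^p-(P_Nw)^p\|_{L^1}\leq C\sum_{j=1}^{p-1}\|w\|_{H^a}^j\longrightarrow0\,.
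\]
All three estimates follow for large $L$.
\end{proof}

\begin{proposition}\label{prop.ci}
For every $\tau\in\R$ there is a real function $v\in H^a$ with mean $\tau$ such that $(P_Nv)^p\to-Av$ in $H^{-s}$ as $N\to\infty$.
\end{proposition}

\begin{proof}
Put $v^{(0)}=\tau$. Given $v^{(j)}$, let $\RR_j=Av^{(j)}+(v^{(j)})^p$. Choose a positive integer $M_j$, larger than $M_{j-1}$ if $j\geq1$, which bounds the frequencies of $v^{(j)}$ and $\RR_j$. Let $w^{(j)}$ be given by Lemma \ref{lem.step} with $M=M_j$ and $\delta=2^{-j}$, and set $v^{(j+1)}=v^{(j)}+w^{(j)}$.

Then $v^{(j)}$ converges in $H^a\subset H^{2-s}$ to a function $v$ with mean $\tau$, and $\RR_j\to0$ in $H^{-s}$. Hence $(v^{(j)})^p=\RR_j-Av^{(j)}\to-Av$ in $H^{-s}$. If $M_j\leq N\leq M_{j+1}$, then $P_Nv=v^{(j)}+P_Nw^{(j)}$, and so
\[
\|(P_Nv)^p-(v^{(j)})^p\|_{H^{-s}}\leq\|\RR_j\|_{H^{-s}}+2^{-j}\longrightarrow0\,.\qedhere
\]
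\end{proof}

\begin{thebibliography}{99}

\bibitem{AFPR} Z.~Ammari, S.~Farhat, S.~Petrat and A.~Rout, \emph{Microscopic derivation of the classical KMS condition for one-dimensional Bose gases}, arXiv:2611.13124.

\bibitem{ARS} Z.~Ammari, A.~Rout and V.~Sohinger, \emph{Gibbs measures as local equilibrium KMS states for focusing nonlinear Schr\"odinger equations}, arXiv:2412.05354.

\bibitem{AS} Z.~Ammari and V.~Sohinger, \emph{Gibbs measures as unique KMS equilibrium states of nonlinear Hamiltonian PDEs}, Rev. Mat. Iberoam. \textbf{39} (2023), 29--90; arXiv:2102.12202.

\bibitem{BCD} H.~Bahouri, J.-Y.~Chemin and R.~Danchin, \emph{Fourier analysis and nonlinear partial differential equations}, Springer, 2011.

\bibitem{BDV} D.~A.~Bignamini, F.~C.~De Vecchi and C.~Villanueva Mariz, \emph{Integration by parts and DLR equations for SPDEs on the whole line}, arXiv:2611.14199.

\bibitem{Bob} S.~G.~Bobkov, \emph{Localization proof of the isoperimetric Bakry-Ledoux inequality and some applications}, Teor. Veroyatnost. i Primenen. \textbf{47} (2002), 340--346.

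\bibitem{Bog} V.~I.~Bogachev, \emph{Differentiable measures and the Malliavin calculus}, American Mathematical Society, 2010.

\bibitem{BR} V.~I.~Bogachev and M.~R\"ockner, \emph{Regularity of invariant measures on finite and infinite dimensional spaces and applications}, J. Funct. Anal. \textbf{133} (1995), 168--223.

\bibitem{BSS} V.~I.~Bogachev, A.~V.~Shaposhnikov and S.~V.~Shaposhnikov, \emph{Log-Sobolev-type inequalities for solutions to stationary Fokker-Planck-Kolmogorov equations}, arXiv:1805.09467.

\bibitem{Bou96} J.~Bourgain, \emph{Invariant measures for the 2D-defocusing nonlinear Schr\"odinger equation}, Comm. Math. Phys. \textbf{176} (1996), 421--445.

\bibitem{Bou97} J.~Bourgain, \emph{Invariant measures for the Gross-Piatevskii equation}, J. Math. Pures Appl. \textbf{76} (1997), 649--702.

\bibitem{CW} A.~Carbery and J.~Wright, \emph{Distributional and $L^q$ norm inequalities for polynomials over convex bodies in $\R^n$}, Math. Res. Lett. \textbf{8} (2001), 233--248.

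\bibitem{Christ} M.~Christ, \emph{Nonuniqueness of weak solutions of the nonlinear Schr\"odinger equation}, arXiv:math/0503366.

\bibitem{DD} G.~Da Prato and A.~Debussche, \emph{Strong solutions to the stochastic quantization equations}, Ann. Probab. \textbf{31} (2003), 1900--1916.

\bibitem{DGT} F.~C.~De Vecchi, M.~Gubinelli and M.~Turra, \emph{A singular integration by parts formula for the exponential Euclidean QFT on the plane}, arXiv:2212.05584.

\bibitem{FKV} J.~Forlano, R.~Killip and M.~Visan, \emph{Invariant measures for mKdV and KdV in infinite volume}, arXiv:2401.04292.

\bibitem{GV} G.~Gallavotti and E.~Verboven, \emph{On the classical KMS boundary condition}, Nuovo Cimento B \textbf{28} (1975), 274--286.

\bibitem{GMPR} N.~Gismondi, K.~Ma, M.~Pathak and A.~F.~Radu, \emph{Non-unique solutions to the periodic gKdV equation}, arXiv:2606.06916.

\bibitem{Gross} L.~Gross, \emph{Logarithmic Sobolev inequalities}, Amer. J. Math. \textbf{97} (1975), 1061--1083.

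\bibitem{LRS} J.~L.~Lebowitz, H.~A.~Rose and E.~R.~Speer, \emph{Statistical mechanics of the nonlinear Schr\"odinger equation}, J. Statist. Phys. \textbf{50} (1988), 657--687.

\bibitem{LS} L.~Lov\'asz and M.~Simonovits, \emph{Random walks in a convex body and an improved volume algorithm}, Random Structures Algorithms \textbf{4} (1993), 359--412.

\bibitem{OT} T.~Oh and L.~Thomann, \emph{A pedestrian approach to the invariant Gibbs measures for the 2-d defocusing nonlinear Schr\"odinger equations}, Stoch. Partial Differ. Equ. Anal. Comput. \textbf{6} (2018), 397--445.

\bibitem{Pathak} M.~Pathak, \emph{Nontrivial weak solutions of the stationary KdV equation in sharp $L^p$ spaces}, arXiv:2603.12555.

\bibitem{Peng} Q.~Peng, \emph{Sharp nonuniqueness for singular solutions of the one-dimensional periodic cubic NLS}, arXiv:2608.07866.

\bibitem{Simon} B.~Simon, \emph{The $P(\phi)_2$ Euclidean (quantum) field theory}, Princeton University Press, 1974.

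\bibitem{UZ} A.~S.~\"Ust\"unel and M.~Zakai, \emph{Transformation of measure on Wiener space}, Springer, 2000.

\end{thebibliography}

\end{document}
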